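\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.9cm]{geometry}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CP}[1]{\mathbb{CP}^{#1}}
\newcommand{\red}{\mathrm{red}}

\begin{document}

\title{Positivity of mirror maps for Calabi--Yau complete intersections in toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the naive mirror map of every Batyrev--Borisov family of Calabi--Yau complete intersections has non-negative Taylor coefficients, in any dimension and any number of parameters. In fact it is an infinite product $\prod_k(1-r^k)^{-e(k)}$ with all $e(k)\ge 0$. This proves the positivity conjecture of Bleau and Sheridan for these families. We also show that the conjecture is false for general Fano data. The proof has three ingredients: a lattice grading of the coefficient ring; a lift of this ring to a monoid of words, whose graded pieces are free over the piece of degree zero; and the behaviour of the free generators under branched covers.
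\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Mirror maps in context}

Near a large complex structure limit, a family of Calabi--Yau varieties has one holomorphic period and several periods with logarithmic growth. Exponentiating their ratios gives the mirror map. It provides the coordinates in which periods predict counts of rational curves \cite{CdGP}. For the quintic three-fold it is
\[ q = T\left(1+154\,T+155423\,T^2+\ldots\right)^5. \]
The coefficients are integers, and they are positive. Neither property is visible from the definition, which involves harmonic sums, a quotient of power series and an exponential.

Integrality was conjectured in \cite{BvS,LY}. It has been studied by $p$-adic methods \cite{Zud,KR10,KR11,Del,BV} and by means of homological mirror symmetry \cite{GHHPS}. Less is known about positivity. Krattenthaler and Rivoal proved it for a class of hypergeometric families in one parameter, which includes the quintic \cite{KR12}.

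Bleau and Sheridan \cite{BS} found a formulation in several parameters. They distinguish the `true' mirror map, which appears in mirror theorems, from a `naive' one. The two agree for the quintic and in many other cases. The true mirror map can have negative coefficients, but they conjecture that the naive one always has non-negative integer coefficients. Their setting contains the Batyrev--Borisov construction \cite{Bor,BB} as a special case. Their evidence consists of computer checks and of proofs under extra hypotheses. As far as we know, the earlier proofs of positivity for general classes of examples all concern one-parameter families.

In this paper we settle the positivity part of their conjecture. It holds for all Batyrev--Borisov families, in a stronger form than was conjectured (Theorem \ref{thm:main}). It fails in the full generality in which it was posed (Theorem \ref{thm:counter}). We prove nothing new about integrality.

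\subsection{Statement of the main result}

We begin with the combinatorial input. We write $\N=\Z_{\ge0}$.

\begin{definition}
\label{def:datum}
A {\bf toric datum} consists of a lattice $M$, a finite set $I$ partitioned into non-empty {\bf blocks} $I_1,\ldots,I_p$, and a vector $v_a\in M$ for each $a\in I$. We define
\[ K:=\Big\{k\in\Z^I:\sum_a k_av_a=0\Big\},\qquad K_0:=K\cap\N^I. \]
We let $\Delta_i\subset M_\R$ be the convex hull of $0$ and the $v_a$ with $a\in I_i$, and we let
\[ \Delta:=\Delta_1+\ldots+\Delta_p \]
be the Minkowski sum. The datum is {\bf Fano} if $0$ lies in the interior of $\Delta$ and no other lattice point does. It is of {\bf Batyrev--Borisov type} if $\Delta$ is reflexive.
\end{definition}

A datum of Batyrev--Borisov type is Fano. In that case $\Delta_1+\ldots+\Delta_p$ is a nef-partition, and the equations
\[ \sum_{a\in I_i} r_a x^{v_a}=1\qquad (i=1,\ldots,p)\]
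define a family of Calabi--Yau complete intersections as in \cite{Bor,BB}. The $v_a$ may be any lattice points of the $\Delta_i$, as long as they include the non-zero vertices. It is customary to assume that the $v_a$ generate $M$. Our positive results do not need this, and our counterexamples satisfy it.

\begin{definition}
\label{def:mm}
For $k\in\N^I$ we set
\[ |k|_i:=\sum_{a\in I_i}k_a,\qquad m(k):=\frac{\prod_{i}|k|_i!}{\prod_{a}k_a!}. \]
Let $H(n):=1+\frac12+\ldots+\frac1n$, with $H(0)=0$. For $a\in I_i$ we define
\[ \phi:=\sum_{k\in K_0}m(k)\,r^k,\qquad
\phi_a:=\sum_{k\in K_0}m(k)\big(H(|k|_i)-H(k_a)\big)\,r^k,\qquad
\psi_a:=\exp\left(\frac{\phi_a}{\phi}\right). \]
The {\bf naive mirror map} is the change of variables $r_a\mapsto r_a\psi_a$.
\end{definition}

\begin{remark}
\label{rem:true}
The true mirror map is obtained by adding terms to $\phi_a$ which are indexed by elements of $K$ with exactly one negative entry (see \cite{BS}, or \cite[Section 1.1]{GHHPS} for $p=1$). If $K$ has no such elements, the two maps coincide.
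\end{remark}

We call a power series {\bf positive} if all of its coefficients are non-negative. The conjecture of \cite{BS} predicts that $\psi_a$ is positive for every Fano datum. We will also consider the stronger property that $\log\psi_a$ is positive, and a property which is stronger still. By induction on the order, there are unique rational numbers $e_a(k)$ such that
\begin{equation}
\label{eq:product}
\psi_a=\prod_{k\in K_0\setminus\{0\}}\left(1-r^k\right)^{-e_a(k)}.
\end{equation}
If they are all non-negative, then $\log\psi_a$ and $\psi_a$ are positive.

\begin{theorem}
\label{thm:main}
For every toric datum of Batyrev--Borisov type, we have $e_a(k)\ge0$ for all $a$ and $k$. In particular, $\log\psi_a$ and $\psi_a$ are positive.
\end{theorem}

The proof identifies the property of nef-partitions which is responsible.

\begin{definition}
\label{def:sep}
For $S\subset\{1,\ldots,p\}$, let $C_S\subset M_\R$ be the convex cone generated by the $v_a$ with $a\in\bigcup_{i\in S}I_i$ (so $C_\emptyset=\{0\}$). A toric datum is {\bf separated} if $C_S\cap C_{S^c}=\{0\}$ for every $S$.
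\end{definition}

Data of Batyrev--Borisov type are separated, as are all data with $p=1$ (Lemma \ref{lem:sep}). So Theorem \ref{thm:main} is a special case of the following.

\begin{theorem}
\label{thm:sep}
Consider a separated toric datum.
\begin{enumerate}
\item The series $\log\phi$ and $\log\psi_a$ are positive.
\item If the datum is also Fano, then $e_a(k)\ge0$ for all $a$ and $k$.
\end{enumerate}
\end{theorem}

We obtain explicit formulae for the coefficients of $\log\psi_a$ and for the $e_a(k)$, as weighted counts of words (Propositions \ref{prop:count} and \ref{prop:exponents}). We draw two consequences. The true mirror map of any Calabi--Yau complete intersection in a product of projective spaces is positive (Corollary \ref{cor:cicy}). For any separated datum, $\phi$ has no zeroes in its domain of convergence, and the naive mirror map converges on the whole of that domain (Corollary \ref{cor:conv}).

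Our second result is that the Fano condition alone is not enough.

\begin{theorem}
\label{thm:counter}
There is a Fano toric datum, with $p=4$ and $M$ of rank $8$, for which some $\psi_a$ has a coefficient equal to $-684$. There is another, with $p=3$ and $M$ of rank $4$, for which some $\log\psi_a$ has a coefficient equal to $-2$. In both cases the naive and true mirror maps coincide.
\end{theorem}

We do not know whether there is a Fano counterexample with $p=2$.

In the remainder of the introduction we describe the method and illustrate it with two examples.

\subsection{Gradings and division}

Our method resembles a step in Sheridan's proof of homological mirror symmetry for Calabi--Yau hypersurfaces in projective space \cite{She}. There, a change of variables between the two sides is constructed without computing any periods. Each component of a divisor receives its own parameter $r_j$, so that the coefficient ring becomes graded by the first homology of the complement. The change of variables then lies in the subring $R_0=\C[[T]]$ of degree zero, where $T=r_1\cdots r_n$. The grading forces every monomial of order at least two in the deformation space to be divisible by $T$. Hence that space is generated over $R_0$ by its first-order part, and the change of variables is found by dividing by the generator, order by order \cite[Sections 2.4 and 2.5]{She}.

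Here we work with periods. We grade the coefficient ring by giving $r_a$ the degree $v_a$. The series $\psi_a$ again solves a normalization problem in $R_0$, and solving it again means dividing by a single element, namely $\phi$ (Section \ref{subsec:normal}). What we need is a generation statement which controls the signs produced by this division.

A statement about monomials cannot do this. The graded pieces of the coefficient ring need not be free over $R_0$, and the weights $m(k)$ are not multiplicative. Both difficulties disappear if we let the variables within each block stop commuting. The number $m(k)$ then counts the words which lift the monomial $r^k$. We prove that, for a separated datum, each word factors uniquely as a {\bf reduced} word followed by a word of degree zero (Proposition \ref{prop:free}). Dividing by $\phi$ simply deletes the second factor, so it creates no negative terms.

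In \cite[Section 5.2]{She}, passing to a branched cover raises the first-order deformation classes to powers. The corresponding operation here replaces every letter by its $d$th power. The Fano condition ensures that this preserves reduced words (Lemma \ref{lem:stretch}), and the product formula follows.

We use no Floer theory, and the proofs do not depend logically on \cite{She}. Some of the combinatorial ideas are classical. For $p=1$, our factorization is the decomposition of a random walk at its first visit to a point \cite[Chapter XIII]{Fel}. For $p>1$, it is modelled on the stacks of Diaconis and Fulton \cite{DF} and the least action principle for abelian networks \cite{BL}. Our formula for $\log\psi_a$ has the shape of Spitzer's identity \cite{Spi}.

\subsection{The quintic and the cubic}

Take a single block $I=\{1,\ldots,n\}$, and let the $v_a$ be the standard generators of $M=\Z^n/(1,\ldots,1)$. This is the datum of a degree-$n$ hypersurface in $\CP{n-1}$, and all series are functions of $T=r_1\cdots r_n$. A word has degree zero if all $n$ letters occur in it equally often. It is reduced if it does not end in a non-empty word of degree zero.

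Proposition \ref{prop:count} says that the coefficient of $T^j$ in $\log\psi_a$ counts pairs of words $(u,w)$, with weight $1/|u|$. Here $u$ is non-empty and avoids the letter $a$, the word $w$ is reduced, and each letter occurs $j$ times in $uw$.

\begin{example}
For the quintic and $j=1$, there are $96$, $72$, $48$ and $24$ pairs with $|u|=1,2,3,4$ respectively. The coefficient is $96+36+16+6=154$.
\end{example}

\begin{example}
For the cubic curve, $\phi=1+6T+90T^2+\ldots$ and $\phi_a=5T+\frac{171}{2}T^2+\ldots$. So the coefficient of $T^2$ in $\log\psi_a$ is $\frac{171}{2}-30=\frac{111}{2}$. There are $36$, $24$, $18$ and $6$ pairs with $|u|=1,2,3,4$, and $36+12+6+\frac32=\frac{111}{2}$.
\end{example}

\section{Graded rings and words}

The aim of this section is to prove the generation statement, Proposition \ref{prop:free}. We fix a toric datum throughout.

\subsection{The graded coefficient ring}

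\begin{definition}
Let $R:=\Q[[r_a:a\in I]]$, and give the monomial $r^k$ the degree $\sum_ak_av_a\in M$. For $h\in R$ and $y\in M$, we denote by $h_y$ or $[h]_y$ the sum of the terms of $h$ of degree $y$. The series of degree $0$ form a subring $R_0=\Q[[K_0]]$.
\end{definition}

For $h,h'\in R$ we have
\begin{equation}
\label{eq:conv}
[hh']_0=\sum_{y\in M}h_{-y}\,h'_y,
\end{equation}
where only finitely many summands contribute to each monomial.

\begin{definition}
We set
\[ f_i:=\sum_{a\in I_i}r_a,\qquad \Omega:=\prod_{i=1}^p\frac{1}{1-f_i}. \]
\end{definition}

By the multinomial theorem, $\Omega=\sum_{k\in\N^I}m(k)r^k$. In particular $\Omega_0=\phi$.

\subsection{Separated data}

\begin{lemma}
\label{lem:sep}
A toric datum is separated in each of the following cases:
\begin{enumerate}
\item $p=1$;
\item $K$ is generated by one vector, all of whose entries are positive;
\item the datum is of Batyrev--Borisov type.
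\end{enumerate}
\end{lemma}

\begin{proof}
There is nothing to check if $S$ or $S^c$ is empty, which proves (1). So suppose that both are non-empty, and let $y\in C_S\cap C_{S^c}$.

In case (2), write $y=\sum x_av_a=\sum x'_av_a$, where $x,x'\in\R^I_{\ge0}$ are supported on the blocks in $S$ and $S^c$ respectively. Then $x-x'$ is $t$ times the generator of $K$, for some $t\in\R$. An entry in a block of $S$ shows that $t\ge0$, and an entry in a block of $S^c$ shows that $t\le0$. Hence $x=x'$, so both vanish and $y=0$.

In case (3), $\Delta$ is cut out by inequalities $\lambda\le1$, where $\lambda$ runs over a finite set of integral linear functions with $\max_\Delta\lambda=1$. For each such $\lambda$,
\[ \sum_{i=1}^p\max_{\Delta_i}\lambda=1. \]
The summands are non-negative integers, because each $\Delta_i$ is a lattice polytope containing $0$. So $\lambda\le0$ on $\Delta_i$ for all $i$ but one. The exceptional index is missing from either $S$ or $S^c$, and therefore $\lambda(y)\le0$. As this holds for every $\lambda$, the ray $\R_{\ge0}\,y$ lies in $\Delta$. Since $\Delta$ is bounded, $y=0$.
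\end{proof}

\subsection{Reduced words}

\begin{definition}
Let $W$ be the product of the free monoids on the sets $I_1,\ldots,I_p$. Thus an element $w=(w_1,\ldots,w_p)$, which we call a {\bf word}, has as its $i$th component a finite sequence of letters from $I_i$. We denote the empty word by $1$. The {\bf content} $c(w)\in\N^I$ records how often each letter occurs. The {\bf degree} is $\deg w:=\sum_ac(w)_a\,v_a$, and $W_y$ is the set of words of degree $y$.
\end{definition}

There are exactly $m(k)$ words of content $k$, so
\begin{equation}
\label{eq:omegawords}
\Omega_y=\sum_{w\in W_y}r^{c(w)}.
\end{equation}

If $w=w'w''$, we call $w'$ a {\bf prefix} and $w''$ a {\bf suffix} of $w$. A prefix of $w$ is determined by the lengths of its $p$ components. Given two prefixes $w',w''$ of the same word, we write $w'\wedge w''$ for the prefix obtained by taking the shorter of the two in each component.

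\begin{lemma}
\label{lem:meet}
Suppose that the datum is separated. If two prefixes $w',w''$ of the same word have degree $y$, then $w'\wedge w''$ has degree $y$.
\end{lemma}

\begin{proof}
Let $S$ be the set of $i$ for which $w'_i$ is longer than $w''_i$. Then
\[ w'=(w'\wedge w'')\,s',\qquad w''=(w'\wedge w'')\,s'', \]
where $s'$ uses only the blocks in $S$, and $s''$ uses only the blocks in $S^c$. Both $s'$ and $s''$ have degree $y-\deg(w'\wedge w'')$. This vector lies in $C_S\cap C_{S^c}$, so it is zero.
\end{proof}

\begin{definition}
A word is {\bf reduced} if its only suffix of degree $0$ is $1$. Equivalently, it has no proper prefix of the same degree as itself. We denote the set of reduced words of degree $y$ by $W_y^\red$, and we define
\[ N_y:=\sum_{w\in W_y^\red}r^{c(w)}. \]
\end{definition}

\begin{proposition}
\label{prop:free}
Suppose that the datum is separated. Then a word has at most one reduced prefix of any given degree, and concatenation is a bijection
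\[ W_y^\red\times W_0\longrightarrow W_y \]
for every $y\in M$. Consequently $\Omega_y=N_y\,\phi$.
\end{proposition}

\begin{proof}
Let $w'$ and $w''$ be reduced prefixes of the same word, both of degree $y$. By Lemma \ref{lem:meet}, $w'\wedge w''$ has degree $y$. It is a prefix of $w'$ and of $w''$, so it equals both of them. This proves the first claim. Since $W$ has cancellation, it also shows that concatenation is injective.

Given $w\in W_y$, choose a prefix of degree $y$ with as few letters as possible. It is reduced, and the complementary suffix has degree $0$. So concatenation is surjective. The last claim now follows from \eqref{eq:omegawords}.
\end{proof}

\begin{corollary}
\label{cor:div}
Suppose that the datum is separated. For every $h\in R$,
\[ \frac{[h\,\Omega]_0}{\phi}=\sum_{y\in M}h_{-y}\,N_y. \]
In particular, if $h$ is positive then so is $[h\,\Omega]_0/\phi$.
\end{corollary}

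\begin{proof}
Combine \eqref{eq:conv} with Proposition \ref{prop:free}.
\end{proof}

\section{The mirror map}

In this section we write the mirror map in a form to which Corollary \ref{cor:div} applies, and we prove the first part of Theorem \ref{thm:sep}. We fix a letter $a\in I_i$, and set
\[ g:=f_i-r_a. \]

\subsection{A normalization problem}
\label{subsec:normal}

\begin{lemma}
\label{lem:harmonic}
For any toric datum, $\phi_a=\big[-\log(1-g)\cdot\Omega\big]_0$.
\end{lemma}

\begin{proof}
We use the identity
\[ \frac{-\log(1-t)}{1-t}=\sum_{n\ge0}H(n)\,t^n \]
twice. Taking $t=f_i$, and multiplying by the factors of $\Omega$ from the other blocks, gives
\begin{equation}
\label{eq:h1}
-\log(1-f_i)\cdot\Omega=\sum_{k\in\N^I}m(k)\,H(|k|_i)\,r^k.
\end{equation}
Next take $t=r_a/(1-g)$, so that $1-f_i=(1-g)(1-t)$. We obtain
\[ \frac{-\log(1-t)}{1-f_i}=\sum_{n\ge0}H(n)\,\frac{r_a^n}{(1-g)^{n+1}}. \]
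The series $r_a^n/(1-g)^{n+1}$ consists of those terms of $1/(1-f_i)$ in which $r_a$ has exponent $n$. Hence
\begin{equation}
\label{eq:h2}
-\log(1-t)\cdot\Omega=\sum_{k\in\N^I}m(k)\,H(k_a)\,r^k.
\end{equation}
Subtract \eqref{eq:h2} from \eqref{eq:h1}, use $\log(1-f_i)-\log(1-t)=\log(1-g)$, and take the part of degree $0$.
\end{proof}

In other words, $\psi_a$ is the unique element of $R_0$ with constant term $1$ for which
\[ \big[\log\big(\psi_a\cdot(1-g)\big)\cdot\Omega\big]_0=0. \]

\subsection{Positivity}

\begin{proposition}
\label{prop:count}
If the datum is separated, then
\[ \log\psi_a=\sum_{u}\ \sum_{w\in W^\red_{-\deg u}}\frac{r^{c(u)+c(w)}}{|u|}, \]
where $u$ runs over the non-empty words in the letters $I_i\setminus\{a\}$, and $|u|$ is the length of $u$.
\end{proposition}

\begin{proof}
We have $-\log(1-g)=\sum_{n\ge1}g^n/n=\sum_u r^{c(u)}/|u|$. Apply Lemma \ref{lem:harmonic} and Corollary \ref{cor:div}.
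\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sep}(1)]
Proposition \ref{prop:count} shows that $\log\psi_a$ is positive. The operator $r_a\,\partial/\partial r_a$ preserves the grading, so
\[ r_a\frac{\partial\log\phi}{\partial r_a}=\frac{1}{\phi}\left[\frac{r_a}{1-f_i}\cdot\Omega\right]_0. \]
This is positive by Corollary \ref{cor:div}. Since this holds for every $a$, and $\log\phi$ has no constant term, $\log\phi$ is positive.
\end{proof}

\begin{remark}
If $p=1$ and $v_a\neq0$, then the coefficient of $r^k$ in $\log\psi_a$ is strictly positive for every $k\in K_0\setminus\{0\}$. Indeed, the word $w=a^{k_a}$ is reduced, and we can take $u$ to be any ordering of the remaining letters.
\end{remark}

\subsection{Convergence}

\begin{corollary}
\label{cor:conv}
Suppose that the datum is separated. Let $U\subset\C^I$ be the interior of the set on which $\phi$ converges absolutely.
\begin{enumerate}
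\item The function $\phi$ has no zeroes in $U$, and each $\psi_a$ converges absolutely in $U$.
\item Suppose that $\sum_{b\in I_j}|r_b|\le1$ for every block $I_j$, and that $r_a\ne0$. Then $\psi_a$ converges absolutely at $r$, and $|r_a\psi_a(r)|\le1$.
\end{enumerate}
\end{corollary}

\begin{proof}
For series, we write $h\le h'$ if $h'-h$ is positive. By Theorem \ref{thm:sep}(1),
\[ 0\le\log\phi\le\exp(\log\phi)=\phi. \]
So $\log\phi$ converges absolutely in $U$, and its exponential $\phi$ does not vanish there. Similarly, since $H(n)\le n$,
\[ 0\le\log\psi_a\le\phi\cdot\log\psi_a=\phi_a\le\sum_{b\in I}r_b\frac{\partial\phi}{\partial r_b}. \]
The right-hand side converges absolutely in $U$. Hence so do $\log\psi_a$ and $\psi_a$. This proves (1).

For (2), set $\rho_b:=|r_b|$. For each $j$, choose an infinite random sequence in the alphabet $I_j\sqcup\{*\}$. All entries are independent, the letter $b$ has probability $\rho_b$, and $*$ has the remaining probability. For $w\in W$, let $E_w$ be the event that the $j$th sequence begins with $w_j$ for every $j$. It has probability $\rho^{c(w)}$.

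If $E_w$ and $E_{w'}$ both occur, then $w$ and $w'$ are prefixes of a common word. So, by Proposition \ref{prop:free}, the events $E_w$ for $w\in W^\red_y$ are pairwise disjoint. It follows that $N_y(\rho)\le1$ for all $y$. Proposition \ref{prop:count} now gives
\[ \log\psi_a(\rho)\le\sum_u\frac{\rho^{c(u)}}{|u|}=-\log\big(1-g(\rho)\big)\le-\log\rho_a. \]
Since $\psi_a$ is positive, $|\psi_a(r)|\le\psi_a(\rho)\le1/\rho_a$.
\end{proof}

For the quintic, part (2) covers the whole disk $|T|\le5^{-5}$, whose boundary contains the conifold point.

\section{Behaviour with respect to branched covers}

In this section we prove the second part of Theorem \ref{thm:sep}. We have to compare $\log\psi_a$ with its pullbacks under the covers $r_b\mapsto r_b^d$, which are branched to order $d$ along every coordinate divisor.

\subsection{Stretching words}

\begin{definition}
For $d\ge1$, let $\sigma_d:W\to W$ be the homomorphism which sends each letter $b$ to $b^d$. For $w\in W$, let $\nu(w)$ be the greatest common divisor of the lengths of the maximal runs of equal letters in $w_1,\ldots,w_p$. We set $\nu(1)=0$.
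\end{definition}

The map $\sigma_d$ is injective, and it multiplies the content, the degree and $\nu$ by $d$. Its image consists of the words $w$ for which $d$ divides $\nu(w)$.

The Fano condition enters only through the next lemma.

\begin{lemma}
\label{lem:fano}
Suppose that the datum is Fano. Let $J\subset\{1,\ldots,p\}$, and choose $b_j\in I_j$ and $t_j\in[0,1)$ for each $j\in J$. If $\sum_{j\in J}t_jv_{b_j}$ lies in $M$, then it is zero.
\end{lemma}

\begin{proof}
Choose $t\in(0,1)$ with $t_j\le t$ for all $j\in J$. Each $\Delta_j$ is convex and contains $0$, so the sum lies in $t\Delta$. This is contained in the interior of $\Delta$, whose only lattice point is $0$.
\end{proof}

\begin{lemma}
\label{lem:stretch}
Suppose that the datum is Fano. Then $w$ is reduced if and only if $\sigma_d(w)$ is reduced.
\end{lemma}

\begin{proof}
If $w$ has a non-empty suffix of degree $0$, then so does $\sigma_d(w)$.

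Conversely, suppose that $w$ is reduced, and let $s$ be a suffix of $\sigma_d(w)$ of degree $0$. Its components have the form
\[ s_j=b_j^{\,n_j}\,\sigma_d(w''_j),\qquad 0\le n_j<d, \]
where $w''$ is a suffix of $w$, and $b_jw''_j$ is a suffix of $w_j$ whenever $n_j>0$. Let $J:=\{j:n_j>0\}$. Because $\deg s=0$,
\[ \sum_{j\in J}\frac{n_j}{d}\,v_{b_j}=-\deg w''\in M. \]
By Lemma \ref{lem:fano}, both sides vanish. Since $w$ is reduced, $w''=1$.

Suppose that $J$ is non-empty, and let $n$ be the largest of the $n_j$. As $\sum_{j\in J}n_jv_{b_j}=0$, we have
\[ \sum_{j\in J}v_{b_j}=\sum_{j\in J}\Big(1-\frac{n_j}{n}\Big)v_{b_j}. \]
The left-hand side lies in $M$, and the coefficients on the right lie in $[0,1)$. So both sides vanish, again by Lemma \ref{lem:fano}. Thus the letters $b_j$, for $j\in J$, form a non-empty suffix of $w$ of degree $0$. This is a contradiction. Therefore $J$ is empty and $s=1$.
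\end{proof}

\subsection{The product formula}

We fix $a\in I_i$, and choose an ordering of the alphabet $I_i\setminus\{a\}$. Recall that a Lyndon word is a non-empty word which is lexicographically smaller than each of its non-trivial cyclic rotations. Every word in this alphabet is uniquely a non-increasing product of Lyndon words \cite[Theorem 5.1.5]{Lot}. In terms of generating functions,
\begin{equation}
\label{eq:lyndon}
\frac{1}{1-g}=\prod_{\ell}\frac{1}{1-r^{c(\ell)}},
\end{equation}
where $\ell$ runs over the Lyndon words.

\begin{definition}
A {\bf triple} $(\ell,n,w)$ consists of a Lyndon word $\ell$ in the letters $I_i\setminus\{a\}$, an integer $n\ge1$, and a reduced word $w$ of degree $-n\deg\ell$. Its {\bf content} is
\[ n\,c(\ell)+c(w)\in K_0\setminus\{0\}. \]
It is {\bf primitive} if $\gcd(n,\nu(w))=1$.
\end{definition}

There are finitely many triples of each content.

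\begin{proposition}
\label{prop:exponents}
If the datum is separated and Fano, then
\[ e_a(k)=\sum_{(\ell,n,w)}\frac1n, \]
where the sum is over the primitive triples of content $k$.
\end{proposition}

\begin{proof}
By \eqref{eq:lyndon}, $-\log(1-g)=\sum_\ell\sum_{n\ge1}r^{n\,c(\ell)}/n$. So Lemma \ref{lem:harmonic} and Corollary \ref{cor:div} give
\begin{equation}
\label{eq:triples}
\log\psi_a=\sum_{(\ell,n,w)}\frac{r^{n\,c(\ell)+c(w)}}{n},
\end{equation}
where the sum is over all triples.

If $(\ell,n,w)$ is a primitive triple and $d\ge1$, then $(\ell,dn,\sigma_d(w))$ is a triple by Lemma \ref{lem:stretch}. We claim that every triple $(\ell,n',w')$ arises in this way exactly once. We must have $d=\gcd(n',\nu(w'))$. This determines $n=n'/d$, and it determines the word $w$ with $\sigma_d(w)=w'$. That word is reduced by Lemma \ref{lem:stretch}. Its degree is $-n\deg\ell$, because $M$ is torsion-free. Finally $\gcd(n,\nu(w))=1$, which proves the claim.

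The triples arising from one primitive triple $(\ell,n,w)$ of content $k$ contribute
\[ \sum_{d\ge1}\frac{r^{dk}}{dn}=-\frac1n\log\left(1-r^k\right) \]
to \eqref{eq:triples}. The result follows from the uniqueness of the exponents in \eqref{eq:product}.
\end{proof}

This completes the proof of Theorem \ref{thm:sep}. Together with Lemma \ref{lem:sep}(3), it proves Theorem \ref{thm:main}.

\subsection{Products of projective spaces}

Consider a Calabi--Yau complete intersection of $p$ hypersurfaces in $\CP{n_1}\times\ldots\times\CP{n_s}$. Let the $i$th hypersurface have multidegree $d_i=(d_{i1},\ldots,d_{is})\in\N^s\setminus\{0\}$, so that $\sum_id_{ij}=n_j+1$. For $\alpha\in\N^s$, set
\[ A(\alpha):=\frac{\prod_i(d_i\cdot\alpha)!}{\prod_j(\alpha_j!)^{n_j+1}}. \]
The mirror map \cite{BvS,HKTY} is
\[ q_j=z_j\exp\left(\frac{\sum_\alpha A(\alpha)\big(\sum_id_{ij}H(d_i\cdot\alpha)-(n_j+1)H(\alpha_j)\big)z^\alpha}{\sum_\alpha A(\alpha)\,z^\alpha}\right). \]

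\begin{corollary}
\label{cor:cicy}
Each $q_j/z_j$ is a product $\prod_{\alpha\ne0}(1-z^\alpha)^{-e(\alpha)}$ with all $e(\alpha)\ge0$. In particular, $q_j$ is positive.
\end{corollary}

\begin{proof}
Let the $v_a$ be the primitive generators of the rays of the fan of the ambient space. Place $d_{ij}$ of the rays of the $j$th factor in the block $I_i$. Then $K$ has a basis $k^{(1)},\ldots,k^{(s)}$, where $k^{(j)}$ is the indicator vector of the rays of the $j$th factor. Setting $z_j=r^{k^{(j)}}$, we find that $q_j/z_j$ is the product of the $\psi_a$ over these rays. So it is enough to check that the datum is separated and Fano.

Each $C_S$ is a product of cones in the factors. Each factor is separated by Lemma \ref{lem:sep}(2), so the datum is separated.

The origin lies in the interior of $\Delta$, because the fan is complete. Any interior point of $\Delta$ has the form $\sum x_av_a$ with all $x_a\in(0,1)$ (see the proof of Lemma \ref{lem:exfano} below). If it is a lattice point, then the $x_a$ belonging to one factor are congruent modulo $\Z$. Hence they are equal, and the point is $0$. So the datum is Fano.
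\end{proof}

\begin{remark}
These series $q_j$ have integer coefficients by \cite{KR11}. So the exponents in Corollary \ref{cor:cicy} are non-negative integers.
\end{remark}

\section{Fano data which are not separated}

In this section we prove Theorem \ref{thm:counter}. The idea is to arrange that the same non-zero vector is a sum of letters in several different blocks, so that Lemma \ref{lem:meet} fails.

\subsection{The construction}

Fix an integer $s\ge2$. We take $p=s+1$ blocks,
\[ I_0=\{a,a'\},\qquad I_j=\{(j,1),\ldots,(j,s)\}\quad(j=1,\ldots,s). \]
Let $k^{(j)}\in\Z^I$ be the indicator vector of $I_0\cup I_j$, and let $K$ be the subgroup generated by $k^{(1)},\ldots,k^{(s)}$. Projection to the coordinates $(1,1),\ldots,(s,1)$ maps $K$ isomorphically onto $\Z^s$. So
\[ M:=\Z^I/K \]
is a lattice, of rank $s^2-s+2$. We let the $v_b$ be the images of the standard basis vectors.

The datum is not separated, because $\sum_{b\in I_j}v_b=-v_a-v_{a'}\neq0$ for every $j\ge1$.

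\begin{lemma}
\label{lem:exfano}
This datum is Fano, and its naive and true mirror maps coincide.
\end{lemma}

\begin{proof}
The polytope $\Delta$ is the image of the product of simplices
\[ \Big\{x\in\R^I_{\ge0}:\sum_{b\in I_j}x_b\le1\text{ for all }j\Big\} \]
under the surjective linear map $x\mapsto\sum x_bv_b$. So the interior of $\Delta$ is the image of the set where all of these inequalities are strict. A small positive multiple of $\sum_jk^{(j)}$ belongs to that set and maps to $0$. Hence $0$ is an interior point.

Now suppose that $x$ belongs to that set and maps to a lattice point. Then
\[ x=n+\sum_{j=1}^st_jk^{(j)},\qquad n\in\Z^I,\quad t_j\in\R. \]
After changing the $t_j$ by integers, we may assume that $n_{(j,1)}=0$ for all $j$. Then $t_j=x_{(j,1)}\in(0,1)$. Each $x_{(j,l)}$ lies in $(0,1)$ and differs from $t_j$ by the integer $n_{(j,l)}$, so $n_{(j,l)}=0$. The inequality for the block $I_j$ now reads $st_j<1$. Therefore $t:=\sum_jt_j$ lies in $(0,1)$. Since $x_a=n_a+t$ and $x_{a'}=n_{a'}+t$ also lie in $(0,1)$, we get $n_a=n_{a'}=0$. Thus $n=0$, and $x$ maps to $0$. So the datum is Fano.

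Finally, if $\sum_j\alpha_jk^{(j)}\in K$ has a negative entry, then some $\alpha_j$ is negative. It then has at least $s\ge2$ negative entries. So the two mirror maps coincide, by Remark \ref{rem:true}.
\end{proof}

\subsection{Computation of the coefficients}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
The monoid $K_0$ is freely generated by the $k^{(j)}$. Set $z_j:=r^{k^{(j)}}$, and write $|\alpha|=\sum_j\alpha_j$ for $\alpha\in\N^s$. Then
\[ \phi=\sum_{\alpha\in\N^s}\binom{2|\alpha|}{|\alpha|}\prod_{j=1}^s\frac{(s\alpha_j)!}{(\alpha_j!)^s}\;z^\alpha, \]
and $\phi_a$ is the same sum with the extra factor $H(2|\alpha|)-H(|\alpha|)$.

We compute modulo the ideal $(z_1^2,\ldots,z_s^2)$. Put $Z:=s!\,(z_1+\ldots+z_s)$. Modulo this ideal, $Z^n/n!$ is $(s!)^n$ times the sum of the square-free monomials of order $n$. Hence
\begin{align*}
\phi&\equiv\sum_{n\ge0}\binom{2n}{n}\frac{Z^n}{n!}=1+2Z+3Z^2+\frac{10}{3}Z^3+\ldots,\\
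\phi_a&\equiv\sum_{n\ge0}\binom{2n}{n}\big(H(2n)-H(n)\big)\frac{Z^n}{n!}=Z+\frac74Z^2+\frac{37}{18}Z^3+\ldots.
\end{align*}
Dividing, and then exponentiating, we find
\begin{align*}
\log\psi_a&\equiv Z-\frac14Z^2-\frac49Z^3+\ldots,\\
\psi_a&\equiv1+Z+\frac14Z^2-\frac{19}{36}Z^3+\ldots.
\end{align*}

If $s=2$, then $p=3$ and $M$ has rank $4$. We have $Z^2\equiv8\,z_1z_2$, so the coefficient of $z_1z_2$ in $\log\psi_a$ is $-2$.

If $s=3$, then $p=4$ and $M$ has rank $8$. We have $Z^3\equiv1296\,z_1z_2z_3$, so the coefficient of $z_1z_2z_3$ in $\psi_a$ is $-\frac{19}{36}\cdot1296=-684$.

The remaining assertions were proved in Lemma \ref{lem:exfano}.
\end{proof}

\appendix

\section{List of notation}

\begin{center}
\begin{tabular}{rp{4.3in}}
$M$, $I_i$, $v_a$ & Lattice, blocks and vectors of a toric datum (Definition \ref{def:datum}).\\
$K$, $K_0$ & Relations among the $v_a$, and non-negative relations.\\
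$\Delta$ & Minkowski sum of the polytopes $\Delta_i$ of the blocks.\\
$C_S$ & Cone generated by the blocks in $S$ (Definition \ref{def:sep}).\\
$\phi$, $\phi_a$, $\psi_a$ & Holomorphic period, and the series defining the naive mirror map (Definition \ref{def:mm}).\\
$e_a(k)$ & Exponents in the product expansion \eqref{eq:product}.\\
$R$, $R_0$ & Coefficient ring, and its subring of degree zero.\\
$f_i$, $g$, $\Omega$ & The series $\sum_{b\in I_i}r_b$, $\;f_i-r_a$ and $\prod_i(1-f_i)^{-1}$.\\
$W_y$, $W_y^\red$ & Words of degree $y$, and reduced words of degree $y$.\\
$c(w)$, $\nu(w)$ & Content of $w$, and greatest common divisor of its run lengths.\\
$N_y$ & Generating function of $W_y^\red$.\\
$\sigma_d$ & The map replacing each letter by its $d$th power.
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{BB} V. Batyrev and L. Borisov, \emph{On Calabi--Yau complete intersections in toric varieties}, in Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996, 39--65.

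\bibitem{BvS} V. Batyrev and D. van Straten, \emph{Generalized hypergeometric functions and rational curves on Calabi--Yau complete intersections in toric varieties}, Comm. Math. Phys. 168 (1995), 493--533.

\bibitem{BV} F. Beukers and M. Vlasenko, \emph{Dwork crystals III: from excellent Frobenius lifts towards supercongruences}, Int. Math. Res. Not. (2023).

\bibitem{BS} S. Bleau and N. Sheridan, \emph{On the positivity and integrality of coefficients of mirror maps}, arXiv:2409.07601.

\bibitem{BL} B. Bond and L. Levine, \emph{Abelian networks I. Foundations and examples}, SIAM J. Discrete Math. 30 (2016), 856--874.

\bibitem{Bor} L. Borisov, \emph{Towards the mirror symmetry for Calabi--Yau complete intersections in Gorenstein toric Fano varieties}, arXiv:alg-geom/9310001.

\bibitem{CdGP} P. Candelas, X. de la Ossa, P. Green and L. Parkes, \emph{A pair of Calabi--Yau manifolds as an exactly soluble superconformal theory}, Nuclear Phys. B 359 (1991), 21--74.

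\bibitem{Del} E. Delaygue, \emph{A criterion for the integrality of the Taylor coefficients of mirror maps in several variables}, Adv. Math. 234 (2013), 414--452.

\bibitem{DF} P. Diaconis and W. Fulton, \emph{A growth model, a game, an algebra, Lagrange inversion, and characteristic classes}, Rend. Sem. Mat. Univ. Politec. Torino 49 (1991), 95--119.

\bibitem{Fel} W. Feller, \emph{An introduction to probability theory and its applications, Vol. I}, third edition, Wiley, 1968.

\bibitem{GHHPS} S. Ganatra, A. Hanlon, J. Hicks, D. Pomerleano and N. Sheridan, \emph{Integrality of mirror maps and arithmetic homological mirror symmetry for Greene--Plesser mirrors}, arXiv:2312.01949.

\bibitem{HKTY} S. Hosono, A. Klemm, S. Theisen and S.-T. Yau, \emph{Mirror symmetry, mirror map and applications to complete intersection Calabi--Yau spaces}, Nuclear Phys. B 433 (1995), 501--552.

\bibitem{KR10} C. Krattenthaler and T. Rivoal, \emph{On the integrality of the Taylor coefficients of mirror maps}, Duke Math. J. 151 (2010), 175--218.

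\bibitem{KR11} C. Krattenthaler and T. Rivoal, \emph{Multivariate $p$-adic formal congruences and integrality of Taylor coefficients of mirror maps}, in Arithmetic and Galois theories of differential equations, S\'emin. Congr. 23, Soc. Math. France, 2011.

\bibitem{KR12} C. Krattenthaler and T. Rivoal, \emph{Analytic properties of mirror maps}, J. Aust. Math. Soc. 92 (2012), 195--235.

\bibitem{LY} B. Lian and S.-T. Yau, \emph{Arithmetic properties of mirror map and quantum coupling}, Comm. Math. Phys. 176 (1996), 163--191.

\bibitem{Lot} M. Lothaire, \emph{Combinatorics on words}, Cambridge University Press, 1997.

\bibitem{She} N. Sheridan, \emph{Homological mirror symmetry for Calabi--Yau hypersurfaces in projective space}, Invent. Math. 199 (2015), 1--186.

\bibitem{Spi} F. Spitzer, \emph{A combinatorial lemma and its application to probability theory}, Trans. Amer. Math. Soc. 82 (1956), 323--339.

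\bibitem{Zud} W. Zudilin, \emph{Integrality of power expansions related to hypergeometric series}, Math. Notes 71 (2002), 604--616.

\end{thebibliography}

\end{document}
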